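\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}

\title{A short proof of concentration for integrable directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the moment bounds of Noack and Sosoe for the four stationary beta-gamma polymers. We obtain them without loss in the exponents: all central moments of the free energy are bounded on the scale $N^{1/3}$, and all moments of the exit points on the scale $N^{2/3}$.

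The partition function is split into two terms, the law of each depending on only one boundary parameter. Four applications of Markov's inequality to the identity of Rains and Emrah--Janjigian--Sepp\"al\"ainen then control the exit point and both tails of the free energy at once. No coupling of environments, monotonicity in the parameters, or curvature estimate is needed.
\end{abstract}

\section{Introduction}

This paper concerns the stationary versions of four directed polymers on the square lattice: the log-gamma polymer of Sepp\"al\"ainen \cite{S}, the strict-weak polymer of Corwin--Sepp\"al\"ainen--Shen \cite{CSS} and O'Connell--Ortmann \cite{OO}, the beta polymer of Barraquand--Corwin \cite{BC}, and the inverse-beta polymer of Thiery--Le Doussal \cite{TD}. In the characteristic direction, their free energy has variance of order $N^{2/3}$ \cite{S,CN}. Noack and Sosoe \cite[Theorem 1]{NS} bounded its $p$th central moment by $CN^{p/3+\epsilon}$, and the $p$th moment of the exit points by $CN^{2p/3+\epsilon}$. Their proof rests on exact formulas for cumulants of all orders and on an iteration that improves the exponents step by step.

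The simplest earlier proof we know of is due to Landon and Sosoe \cite{LS}, whose tail estimates also remove the $\epsilon$. It starts from a generating function identity which Rains \cite{R} found in last-passage percolation, and which Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS1,EJS2} reproved by a change of measure and applied to exit points and right tails. See Xie \cite{X} for related results on polymers, and Emrah, Georgiou and Ortmann \cite{EGO} for left tails and central moments in exponential last-passage percolation.

Several steps separate the identity from the moment bounds in \cite{LS}. Environments with different boundary parameters are coupled through quantile functions. The free energy and the quenched law of the exit point are differentiated along this coupling, and the derivatives are shown to have a sign. The exit point is then estimated by means of a shift identity for its law \cite[Lemma 5.1]{CN} and an implicitly defined perturbation of the parameters. This requires a curvature inequality for the four models \cite[Lemma C.2]{CN}. A further argument converts the exit point estimate into tail bounds for the free energy.

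Here, we keep the identity and dispense with these steps. Fix a point $(k,0)$ on the horizontal axis and write
\[
Z_{m,n}/Z_{k,0}=H+V,
\]
where $H$ accounts for the paths that follow the axis beyond $(k,0)$, and $V$ for all the others. We tilt the boundary weights with two parameters $s,t$, so that the law of $H$ depends only on $s$ and the law of $V$ only on $t$. With high probability, the identity bounds $H+V$ from above when $s<t$, and from below when $s>t$. The upper bounds pass to each of the two terms. The lower tail, which is the main difficulty, is then obtained by subtracting an upper bound for $H$ from a lower bound for $H+V$. Since each term is compared with a deterministic number, two environments never have to be realized on the same space. Once $H$ and $V$ are located, their sum gives the free energy and their ratio gives the exit point estimate.

Two ingredients of this argument, besides the identity itself, come from the exit point estimates of \cite{EJS1,EJS2,LS}: paths along one axis do not see the parameter on the other, and a positive power of the partition function can be played against a negative one. A splitting according to the first step is also used in \cite{EGO}. Our contribution is the subtraction argument in Proposition \ref{prop: main}, together with the placement of $k$ inside the identity. The paper is self-contained. In particular, we include a proof of stationarity.

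\subsection{The polymer model}

The edges of $\Z_+^2$ carry positive random weights. The edge of the horizontal axis ending at $(i,0)$ has weight $R^1_{i,0}$, a copy of a random variable $R^1$. The edge of the vertical axis ending at $(0,j)$ has weight $R^2_{0,j}$, a copy of $R^2$. The horizontal and vertical edges ending at a bulk vertex $z\in\N^2$ have weights $(Y^1_z,Y^2_z)$, a copy of a pair $(Y^1,Y^2)$. All these copies are independent. Probability and expectation over the weights are written $\P$ and $\E$.

The weight of an up-right path is the product of its edge weights. The partition function $Z_{m,n}$ is the total weight of the up-right paths from $(0,0)$ to $(m,n)$, with $Z_{0,0}=1$. The quenched measure $Q_{m,n}$ selects such a path with probability proportional to its weight. The annealed measure is $P_{m,n}=\E[Q_{m,n}]$, with expectation $E_{m,n}$.

Write $\Ga(a,b)$ for the gamma law with shape $a$ and rate $b$, and $\Be(a,b)$ for the beta law. The laws of the reciprocals are $\Ga^{-1}(a,b)$ and $\Be^{-1}(a,b)$. The \textbf{four basic beta-gamma models} are the following, where $\theta,\mu,\beta>0$, and $\theta<\mu$ in the first and last rows:
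\begin{equation}\label{eqn: models}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l||c|c|c|c|}
\hline
 & R^1 & R^2 & X & (Y^1,Y^2)\\ \hline\hline
\text{IG} & \Ga^{-1}(\mu-\theta,\beta) & \Ga^{-1}(\theta,\beta) & \Ga^{-1}(\mu,\beta) & (X,X)\\ \hline
\text{G} & \Ga(\mu+\theta,\beta) & \Be^{-1}(\theta,\mu) & \Ga(\mu,\beta) & (X,1)\\ \hline
\text{B} & \Be(\mu+\theta,\beta) & \Be^{-1}(\theta,\mu) & \Be(\mu,\beta) & (X,1-X)\\ \hline
\text{IB} & \Be^{-1}(\mu-\theta,\beta) & \Be^{-1}(\theta,\beta+\mu-\theta)-1 & \Be^{-1}(\mu,\beta) & (X,X-1)\\ \hline
\end{array}
\end{equation}

\subsection{Main Result}

The \emph{exit points} $t_1$ and $t_2$ of a path are the largest integers for which the path visits $(t_1,0)$ and $(0,t_2)$.

\begin{theorem}\label{thm: main}
Consider one of the models \eqref{eqn: models}. Fix $\gamma>0$, and suppose that $(m,n)=(m_N,n_N)\in\Z_+^2$ satisfies
\begin{equation}\label{eqn: direction}
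|m-N\Var[\log R^2]|\le\gamma N^{2/3}\qquad\text{and}\qquad |n-N\Var[\log R^1]|\le\gamma N^{2/3}.
\end{equation}
For each $p>0$ there is a constant $C_p$, depending only on $p$, $\gamma$ and the model with its parameters, such that for all $N\in\N$,
\begin{align}
\E\big[\,|\log Z_{m,n}-\E[\log Z_{m,n}]|^p\,\big]&\le C_pN^{p/3},\label{eqn: main 1}\\
E_{m,n}[(t_j)^p]&\le C_pN^{2p/3},\qquad j=1,2.\label{eqn: main 2}
\end{align}
\end{theorem}

This is \cite[Theorem 1]{NS} with $\epsilon=0$. The proof also gives exponential tail bounds of the type found in \cite{LS}; see \eqref{eqn: exit tail} and \eqref{eqn: energy tail}.

\subsection{Outline of the paper}

In Section \ref{sec: prelim}, we fix notation and note that changing $\theta$ tilts the boundary weights. In Section \ref{sec: DRP}, we prove the down-right property and center the weights. Section \ref{sec: formula} introduces $H$ and $V$ and derives the generating function identity. In Section \ref{sec: estimates}, which contains the new argument, we prove Theorem \ref{thm: main}. The beta-gamma computation behind stationarity is in Appendix \ref{app: corner}.

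\section{Preliminaries and notation}\label{sec: prelim}

\subsection{Notation}

Throughout, $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$, $\alpha_1=(1,0)$, $\alpha_2=(0,1)$ and $a\wedge b=\min\{a,b\}$. The positive constants $c,C$ may change from line to line. They, and the fixed constants $C_0,C_1,K,\delta,\eta$, depend only on $\gamma$ and the model with its parameters. For $i=1,2$, set
\[
\sigma_i^2:=\Var[\log R^i]>0,\qquad \Lambda_i(t):=\log\E[(R^i)^t].
\]
Condition \eqref{eqn: direction} implies
\begin{equation}\label{eqn: sizes}
m,n\le C_0N,\qquad m+1\ge cN,\qquad |m\sigma_1^2-n\sigma_2^2|\le CN^{2/3}.
\end{equation}

\subsection{Tilting the boundary weights}\label{sec: tilt}

To \emph{tilt $R^i$ by $t$} means to multiply its density by $x^te^{-\Lambda_i(t)}$. Up to normalization, the boundary weights have the following densities on $(0,\infty)$, as in the Mellin transform framework of \cite{CN}:
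\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l||c|c|}
\hline
 & R^1 & R^2\\ \hline\hline
\text{IG} & x^{\theta-\mu-1}e^{-\beta/x} & x^{-\theta-1}e^{-\beta/x}\\ \hline
\text{G} & x^{\theta+\mu-1}e^{-\beta x} & x^{-\theta-1}(1-1/x)^{\mu-1}\ind_{\{x>1\}}\\ \hline
\text{B} & x^{\theta+\mu-1}(1-x)^{\beta-1}\ind_{\{x<1\}} & x^{-\theta-1}(1-1/x)^{\mu-1}\ind_{\{x>1\}}\\ \hline
\text{IB} & x^{\theta-\mu-1}(1-1/x)^{\beta-1}\ind_{\{x>1\}} & x^{-\theta-1}(x/(1+x))^{\beta+\mu}\\ \hline
\end{array}
\]
Thus replacing $\theta$ by $\theta+t$ tilts $R^1$ by $t$, tilts $R^2$ by $-t$, and leaves the bulk unchanged. Fix $\delta\in(0,1]$ so that $\theta+t$ is an admissible parameter whenever $|t|\le2\delta$. Then $\Lambda_1$ and $\Lambda_2$ are finite, and hence smooth, on $(-2\delta,2\delta)$.

\section{The down-right property}\label{sec: DRP}

The two statements below are known; see \cite{S} for the log-gamma polymer and \cite{CN0,CN} for a joint treatment of the four models. The induction on corners goes back to \cite{BCS}.

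\begin{lemma}\label{lemma: corner}
In each model \eqref{eqn: models}, if $R^1$, $R^2$ and $(Y^1,Y^2)$ are independent, then
\[
\big(Y^1+Y^2R^1/R^2,\ Y^1R^2/R^1+Y^2\big)\eqd(R^1,R^2).
\]
\end{lemma}

The proof is in Appendix \ref{app: corner}. Give each edge $\{z-\alpha_i,z\}$ the \emph{label} $Z_z/Z_{z-\alpha_i}$.

\begin{proposition}\label{prop: DRP}
Along any down-right path from $(0,n)$ to $(m,0)$, the labels are independent. Horizontal labels have the law of $R^1$, and vertical labels have the law of $R^2$.
\end{proposition}

\begin{proof}
For the path along the axes, the labels are the boundary weights. Every other path is reached from this one by flipping corners: a portion $(z-\alpha_1,\,z-\alpha_1-\alpha_2,\,z-\alpha_2)$ is replaced by $(z-\alpha_1,\,z,\,z-\alpha_2)$. Let $U_1,U_2$ be the horizontal and vertical labels that are removed. Since $Z_z=Y^1_zZ_{z-\alpha_1}+Y^2_zZ_{z-\alpha_2}$, the new horizontal and vertical labels are
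\[
Y^1_z+Y^2_zU_1/U_2\qquad\text{and}\qquad Y^1_zU_2/U_1+Y^2_z.
\]
No vertex of the old path lies in $z+\Z_+^2$, so $(Y^1_z,Y^2_z)$ is independent of the collection of old labels. By Lemma \ref{lemma: corner}, the flip preserves the assertion.
\end{proof}

\subsection{Consequences of the down-right property}\label{sec: consequences}

Apply Proposition \ref{prop: DRP}, with parameter $\theta+t$, to the path through $(m,n)$. We find that if $R^1$ is tilted by $t$ and $R^2$ by $-t$, where $|t|\le\delta$, then
\begin{equation}\label{eqn: stationary}
Z_{m,n}/Z_{m,0}\eqd Z_{0,n}\qquad\text{and}\qquad Z_{m,n}/Z_{0,n}\eqd Z_{m,0}.
\end{equation}
From now on, the specific distributions enter only through \eqref{eqn: stationary}, the smoothness of $\Lambda_i$, and $\sigma_i^2>0$. This permits two reductions.

First, these properties and \eqref{eqn: direction} are preserved by reflection in the diagonal, with $t$ replaced by $-t$. It therefore suffices to prove \eqref{eqn: main 2} for $t_1$.

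Second, multiply all horizontal weights, on the boundary and in the bulk, by $e^{-\E[\log R^1]}$, and all vertical weights by $e^{-\E[\log R^2]}$. Every path to $(m,n)$ gains the same deterministic factor, so $Q_{m,n}$ and the centered free energy do not change. Neither do the $\sigma_i^2$. Since tilting commutes with scaling, \eqref{eqn: stationary} still holds. \emph{We work with the rescaled weights in Sections \ref{sec: formula} and \ref{sec: estimates}, and keep the same notation.} Now $\E[\log R^i]=0$, and \eqref{eqn: stationary} with $t=0$ gives $\E[\log Z_{m,n}]=0$. By Taylor's theorem,
\begin{equation}\label{eqn: Taylor}
\big|\Lambda_i(t)-\tfrac12\sigma_i^2t^2\big|\le C|t|^3\qquad\text{for }|t|\le\delta.
\end{equation}
If $S$ is a sum of at most $L$ independent copies of $\log R^i$, it follows that $\P(|S|\ge u)\le2e^{-tu+CLt^2}$ for $u\ge 0$ and $0\le t\le\delta$. The choice $t=\delta\wedge\frac{u}{2CL}$ yields Bernstein's inequality
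\begin{equation}\label{eqn: Bernstein}
\P(|S|\ge u)\le2e^{-c\,(u\wedge(u^2/L))}.
\end{equation}

\section{A formula for the generating function}\label{sec: formula}

Fix an integer $0\le k\le m$, and define
\[
H:=\frac{Z_{m,n}\,Q_{m,n}(t_1>k)}{Z_{k,0}},\qquad V:=\frac{Z_{m,n}\,Q_{m,n}(t_1\le k)}{Z_{k,0}}.
\]
The numerators are the total weights of the paths with $t_1>k$ and with $t_1\le k$. We have
\begin{equation}\label{eqn: sum and ratio}
Z_{m,n}=Z_{k,0}\,(H+V),\qquad Q_{m,n}(t_1>k)=\frac{H}{H+V}.
\end{equation}
For $s,t\in[-\delta,\delta]$, let $\P_{s,t}$ be the product law on the weights in $[0,m]\times[0,n]$ obtained from $\P$ by tilting
\[
R^1_{i,0}\ \text{ by } s\ \text{ for } i>k,\qquad R^1_{i,0}\ \text{ by } t\ \text{ for } i\le k,\qquad R^2_{0,j}\ \text{ by } -t\ \text{ for all } j.
\]
Its expectation is $\E_{s,t}$. Note that $\P_{0,0}=\P$, and that \eqref{eqn: stationary} holds under $\P_{t,t}$. Put
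\[
F(t):=(m-k)\Lambda_1(t)-n\Lambda_2(-t).
\]
For $k=0$, formula \eqref{eqn: identity} below is the identity of \cite{R,EJS1} in the form given for polymers in \cite{LS}. The change of measure in its proof is that of \cite{EJS1}.

\begin{lemma}\label{lemma: identity}
Under $\P_{s,t}$, the law of $H$ depends only on $s$, and the law of $V$ depends only on $t$. Moreover,
\begin{equation}\label{eqn: identity}
\E_{s,t}\big[(H+V)^{t-s}\big]=e^{F(t)-F(s)}.
\end{equation}
\end{lemma}

\begin{proof}
A path with $t_1>k$ uses no edge of the vertical axis, and the product of its first $k$ weights is $Z_{k,0}$. Hence $H$ is a function of the bulk weights and of $(R^1_{i,0})_{i>k}$. On the other hand, $V$ does not involve $(R^1_{i,0})_{i>k}$. This proves the first assertion.

For the second, the definition of the tilts gives
\[
\frac{d\P_{s,t}}{d\P_{t,t}}=\Big(\frac{Z_{m,0}}{Z_{k,0}}\Big)^{s-t}e^{(m-k)(\Lambda_1(t)-\Lambda_1(s))}.
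\]
Since $H+V=Z_{m,n}/Z_{k,0}$, we get
\[
\E_{s,t}\big[(H+V)^{t-s}\big]=e^{(m-k)(\Lambda_1(t)-\Lambda_1(s))}\,\E_{t,t}\big[(Z_{m,n}/Z_{m,0})^{t-s}\big].
\]
By \eqref{eqn: stationary}, the last expectation equals $\E_{t,t}[Z_{0,n}^{\,t-s}]=e^{n(\Lambda_2(-s)-\Lambda_2(-t))}$.
\end{proof}

From \eqref{eqn: sizes} and \eqref{eqn: Taylor}, we obtain, uniformly in $0\le k\le m$,
\begin{equation}\label{eqn: F}
\big|F(t)+\tfrac12\sigma_1^2kt^2\big|\le C_1\big(N^{2/3}t^2+N|t|^3\big)\qquad\text{for }|t|\le\delta.
\end{equation}

\section{Estimates for the central moments}\label{sec: estimates}

We will take $s$ and $t$ to be small multiples of $k/N$. The whole right side of \eqref{eqn: F} is then an error term, which is why no information about the sign of the cubic term is required.

\begin{proposition}\label{prop: main}
Assume \eqref{eqn: direction}. There is a constant $K>0$ such that for all $N\in\N$ and all integers $0\le k\le m$,
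\[
P_{m,n}(t_1>k)+\P\big(|\log Z_{m,n}|>Kk^2/N\big)\le Ce^{-ck^3/N^2}.
\]
\end{proposition}

\begin{proof}
Set
\[
\eta:=\frac{\delta}{4C_0}\wedge\frac{\sigma_1^2}{2}\wedge\frac{\sigma_1^2}{640C_1},\qquad \lambda:=\frac{\eta k}{N},\qquad h:=\frac{\sigma_1^2k\lambda}{2},\qquad q:=e^{-\lambda h/2}.
\]
We may assume $\eta k\ge N^{2/3}$, since for smaller $k$ the claim holds by enlarging $C$. Then $4\lambda\le\delta\le1$ and $h\ge1$. For $|j|\le4$, \eqref{eqn: F} gives
\begin{equation}\label{eqn: parabola}
|F(j\lambda)+j^2\lambda h|\le80C_1\eta k\lambda^2\le\lambda h/4.
\end{equation}

\emph{Upper bounds for $H$ and $V$.} Let $-4\le i<j\le4$ be integers. By Markov's inequality, \eqref{eqn: identity} and \eqref{eqn: parabola},
\[
\P_{i\lambda,j\lambda}\big(H+V\ge e^{(1-i-j)h}\big)\le e^{(j-i)(i+j-1)\lambda h+F(j\lambda)-F(i\lambda)}\le e^{-(j-i)\lambda h+\lambda h/2}\le q.
\]
Take $(i,j)=(0,4)$, $(1,3)$ and $(-1,0)$ in turn. In each case, drop one of the nonnegative terms $H,V$. By Lemma \ref{lemma: identity}, the law of the remaining term is unaffected by one of the two parameters, which we reset to zero. This gives
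\begin{equation}\label{eqn: upper}
\P(H\ge e^{-3h})\le q,\qquad \P_{\lambda,0}(H\ge e^{-3h})\le q,\qquad \P(V\ge e^{2h})\le q.
\end{equation}

\emph{Lower bound for $V$.} For $(s,t)=(\lambda,0)$, the power in \eqref{eqn: identity} is negative, and Markov's inequality reads
\[
\P_{\lambda,0}(H+V\le e^{-2h})\le e^{-2\lambda h-F(\lambda)}\le q.
\]
The law of $V$ is the same under $\P$ and $\P_{\lambda,0}$. Therefore, by the middle estimate in \eqref{eqn: upper},
\begin{equation}\label{eqn: lower}
\P(V\le e^{-2h}-e^{-3h})\le\P_{\lambda,0}(H+V\le e^{-2h})+\P_{\lambda,0}(H\ge e^{-3h})\le2q.
\end{equation}

\emph{Conclusion.} By \eqref{eqn: upper} and \eqref{eqn: lower}, outside an event of $\P$-probability at most $4q$ we have
\[
H<e^{-3h}\qquad\text{and}\qquad e^{-2h}-e^{-3h}<V<e^{2h}.
\]
As $h\ge1$, these inequalities imply $H/(H+V)\le e^{-h}$ and $|\log(H+V)|\le3h$. By \eqref{eqn: sum and ratio}, and \eqref{eqn: Bernstein} with $L=k$,
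\begin{align*}
P_{m,n}(t_1>k)&\le4q+e^{-h},\\
\P(|\log Z_{m,n}|>4h)&\le4q+\P(|\log Z_{k,0}|\ge h)\le4q+2e^{-c\,(h\wedge(h^2/k))}.
\end{align*}
Both $\lambda h$ and $h^2/k$ are constant multiples of $k^3/N^2$, and $h\ge\lambda h$. Finally, $4h=Kk^2/N$ with $K=2\sigma_1^2\eta$.
\end{proof}

\subsection{Finishing the argument}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $x\ge0$ and $k=\lfloor xN^{2/3}\rfloor$, so that $k^3/N^2\ge x^3/8-1$. Since $t_1\le m$, Proposition \ref{prop: main} gives
\begin{equation}\label{eqn: exit tail}
P_{m,n}(t_1>xN^{2/3})\le Ce^{-cx^3}\qquad\text{for all }x\ge0.
\end{equation}

Now put $u=Kx^2N^{1/3}\ge Kk^2/N$. If $k\le m$, the proposition gives $\P(|\log Z_{m,n}|>u)\le Ce^{-cx^3}$. If $k>m$, then $xN^{2/3}\ge m+1\ge cN$, and so $u\ge cN$. In this case, write
\[
\log Z_{m,n}=\log Z_{m,0}+\log(Z_{m,n}/Z_{m,0}).
\]
By \eqref{eqn: stationary}, inequality \eqref{eqn: Bernstein} applies to each term with $L=C_0N$, whence $\P(|\log Z_{m,n}|>u)\le4e^{-cu}$. Together, the two cases show that
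\begin{equation}\label{eqn: energy tail}
\P\big(|\log Z_{m,n}|>Kx^2N^{1/3}\big)\le Ce^{-cx^2(x\wedge N^{1/3})}\qquad\text{for all }x\ge0.
\end{equation}

For $x\ge1$, the right sides of \eqref{eqn: exit tail} and \eqref{eqn: energy tail} are at most $Ce^{-cx^2}$. Integrating, we see that every moment of $t_1/N^{2/3}$ and of $|\log Z_{m,n}|/N^{1/3}$ is bounded uniformly in $N$. By the reductions in Section \ref{sec: consequences}, this proves \eqref{eqn: main 1} and \eqref{eqn: main 2}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma: corner}}\label{app: corner}

We return to the unscaled weights \eqref{eqn: models}. Recall the classical beta-gamma fact: if $A\sim\Ga(a,\beta)$ and $B\sim\Ga(b,\beta)$ are independent, then $A+B\sim\Ga(a+b,\beta)$ and $A/(A+B)\sim\Be(a,b)$ are independent.

Take independent variables $A\sim\Ga(\theta,\beta)$, $B\sim\Ga(b,\beta)$ and $D\sim\Ga(\beta,\beta)$, where $b=\mu-\theta$ for IG and IB, and $b=\mu$ for G and B. Define $U_1,U_2,X$ by the table below, and let $(Y^1,Y^2)$ be the function of $X$ specified in \eqref{eqn: models}.
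\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{|l||c|c|c|c|}
\hline
 & U_1 & U_2 & W:=U_1/U_2 & X\\ \hline\hline
\text{IG} & \dfrac1B & \dfrac1A & \dfrac AB & \dfrac1{A+B}\\ \hline
\text{G} & A+B & \dfrac{A+B}{A} & A & B\\ \hline
\text{B} & \dfrac{A+B}{A+B+D} & \dfrac{A+B}{A} & \dfrac{A}{A+B+D} & \dfrac{B}{B+D}\\ \hline
\text{IB} & \dfrac{B+D}{B} & \dfrac{B+D}{A} & \dfrac AB & \dfrac{A+B+D}{A+B}\\ \hline
\end{array}
\]
By the fact just recalled, $U_1$, $U_2$ and $X$ have the laws prescribed in \eqref{eqn: models} for $R^1$, $R^2$ and $X$. Moreover, $U_1$ is independent of $U_2$, and $W$ is independent of $X$. Indeed, in each of these pairs, either the two entries involve different gamma variables, or one is a function of the ratio of two of $A,B,D$ and the other is a function of their sum and the third variable.

Consequently $(U_1,U_2)\eqd(R^1,R^2)$, and $(W,Y^1,Y^2)$ has the same law as the triple $(R^1/R^2,Y^1,Y^2)$ in the lemma. The left side of the lemma is therefore distributed as $(Y^1+Y^2W,\ Y^1/W+Y^2)$.

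It remains to observe that $Y^1+Y^2W=U_1$ in every row. This is immediate from the table once $Y^1+Y^2W$ is written, for the four models respectively, as
\[
X(1+W),\qquad X+W,\qquad 1-(1-X)(1-W),\qquad 1+(X-1)(1+W).
\]
Dividing by $W$ gives $Y^1/W+Y^2=U_2$. \qed

\end{document}
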